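\documentclass[11pt,reqno]{amsproc}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\title[An elementary proof of the duality for random truncations]{Characteristic polynomials of random truncations: an elementary proof of the duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the duality formula of Serebryakov and Simm, which expresses the moments of the characteristic polynomial of a truncated Haar matrix from $\mathrm{O(N)}$, $\mathrm{U(N)}$ or $\mathrm{Sp(2N)}$ as integrals of Selberg type. The two sides of the formula extend to polynomials in a pair of matrices, and these solve the same constant coefficient wave equation with the same initial data. One argument covers the three groups and every size of truncation. It uses only linear algebra and calculus, with Selberg's integral quoted for the value of the normalization constant.
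\end{abstract}
\maketitle

\section{Introduction and main results}

Averages of characteristic polynomials link random matrix theory with number theory \cite{KS00} and with the physics of chaotic and disordered systems \cite{Z96}. Many such averages obey a \textit{duality}: a moment of order $k$ in an ensemble of large matrices equals an integral in $k$ variables, where the matrix size survives only as an exponent. Formulae of this kind are a natural starting point for asymptotic analysis, and we refer to \cite{F25} for a survey.

This paper concerns the duality for \textit{truncations} of Haar matrices \cite{ZS00,KSZ10}. Let $\F$ be the real numbers, the complex numbers or the quaternions, and let $\beta=\dim_{\mathbb{R}}\F\in\{1,2,4\}$. The $N\times N$ matrices over $\F$ satisfying $UU^{\dagger}=I_N$ form a compact group $G_N$, equal to $\mathrm{O(N)}$, $\mathrm{U(N)}$ or $\mathrm{Sp(2N)}$ respectively. Take $U\in G_N$ with Haar distribution and write
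\begin{equation}
U=\begin{pmatrix} A & B\\ * & *\end{pmatrix}, \label{block}
\end{equation}
with $A$ of size $M\times M$ and $1\le M\le N$. For a positive integer $k$, the moments of interest are
\begin{equation}
R^{(\beta)}_{2k}(x)=
\begin{cases}
\E\left[\det(xI_M-A)^{2k}\right], & \beta=1,\\[0.5ex]
\E\left[|\det(xI_M-A)|^{2k}\right], & \beta=2,\\[0.5ex]
\E\left[\det(xI_M-A)^{k}\right], & \beta=4.
\end{cases} \label{Rdef}
\end{equation}
Here $x$ is complex if $\beta\in\{1,2\}$. If $\beta=4$ then $x$ is a quaternion, and $\det$ is the determinant of the $2M\times 2M$ complex form of the matrix. Put
\begin{equation}
\beta'=\frac{4}{\beta},\qquad \Delta(\vec t\,)=\prod_{1\le i<j\le k}(t_j-t_i),\qquad
S_{k,N}(\beta)=\int_{[0,1]^k}\prod_{i=1}^k dt_i\,t_i^N\,|\Delta(\vec t\,)|^{\beta'}. \label{Sdef}
\end{equation}
The last quantity is a case of Selberg's integral \cite{FW08}, and its value is
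\begin{equation}
S_{k,N}(\beta)=\prod_{j=0}^{k-1}\frac{\Gamma(N+1+\frac{2j}{\beta})\,\Gamma(1+\frac{2j}{\beta})\,\Gamma(1+\frac{2(j+1)}{\beta})}{\Gamma(N+2+\frac{2(k+j-1)}{\beta})\,\Gamma(1+\frac{2}{\beta})}. \label{selberg}
\end{equation}
Our aim is to prove the following result of Serebryakov and Simm \cite[Theorem 1.1]{SS21}, on which their asymptotic expansions of the moments are based.

\begin{theorem}\label{th:duality}
Let $k\in\mathbb{N}$ and $1\le M\le N$. For $\beta\in\{2,4\}$,
\begin{equation}
R^{(\beta)}_{2k}(x)=\frac{1}{S_{k,N}(\beta)}\int_{[0,1]^k}\prod_{i=1}^k dt_i\,t_i^{N-M}\left(1+(|x|^2-1)t_i\right)^M|\Delta(\vec t\,)|^{\beta'}. \label{duality}
\end{equation}
For $\beta=1$ the same formula holds with $x^2$ in place of $|x|^2$.
\end{theorem}

The proof in \cite{SS21} passes through hypergeometric functions of matrix argument. It combines the zonal polynomial averages of \cite{FR09}, the Jacobi law of $AA^{\dagger}$, the Kaneko--Kadell integral \cite{K93,K97}, a Kummer relation and Kaneko's integral formula for ${}_2F_1$. The range $N<2M$ is then reached by continuation in $N$. The case $\beta=2$ had been obtained by Fyodorov and Khoruzhenko \cite{FK07} from the orthogonality of Schur functions. Two further methods lead, one group at a time, to dual integrals over matrices, and these also handle products of characteristic polynomials at distinct points. One is the Schur function expansion of \cite{SS23}. The other is the colour-flavour transformation \cite{Z96,WK09,Z21}, which rests on Howe duality and Grassmann integration.

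The proof below needs no symmetric functions, representation theory, anticommuting variables or eigenvalue densities. It is easiest to carry out for a more symmetric statement. For a Hermitian $n\times n$ matrix $H$ over $\F$, let $\Det H$ be the product of its $n$ eigenvalues. This is the usual determinant when $\beta\in\{1,2\}$, and Moore's determinant when $\beta=4$.

\begin{theorem}\label{th:PQ}
For all $N\times N$ matrices $P$ and $Q$ over $\F$ and all $k\in\mathbb{N}$,
\begin{equation}
\begin{split}
&\E\left[\Det\big((P+QU)(P+QU)^{\dagger}\big)^k\right]\\
&\qquad=\frac{1}{S_{k,N}(\beta)}\int_{[0,1]^k}\prod_{i=1}^k dt_i\,\Det\big(t_iPP^{\dagger}+(1-t_i)QQ^{\dagger}\big)\,|\Delta(\vec t\,)|^{\beta'}.
\end{split}\label{PQ}
\end{equation}
\end{theorem}

Theorem \ref{th:duality} is the case of diagonal $P$ and $Q$ described in Section \ref{sec:dual}. Identity \eqref{PQ} is itself a homogeneous form of \cite[Theorem 2.8]{SS21}, and for $\beta=2$ it is contained in \cite[Theorem 1]{FK07}. Our contribution is the proof, whose idea is as follows. Let $p$ and $q$ be the first rows of $P$ and $Q$. The left-hand side of \eqref{PQ} sees them only through $p+qU$, and $U$ is an isometry. Its Laplacians in $p$ and in $q$ are therefore equal. One integration by parts shows that the right-hand side has the same property. The two sides agree at $Q=0$, and together with their evident symmetries this forces them to agree everywhere.

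\begin{remark}
Several ingredients have a history. Kaneko \cite{K93} identified Selberg correlation integrals through differential equations and a uniqueness theorem, using the integration by parts introduced by Aomoto \cite{A87}. Proposition \ref{prop:dual} is a version of that calculation, done in the matrix entries instead of the eigenvalues. The equation we use is ultrahyperbolic, and is akin to Hua's equations for Poisson integrals on the classical domains \cite{H63}. For $N=1$ our uniqueness step amounts to \'Asgeirsson's mean value theorem \cite{As37} for polynomials. In random matrix theory the nearest argument is the diffusion method of Grela \cite{G16} and of Liu and Zhang \cite{LZ22}, which proves dualities for Gaussian ensembles by means of a heat equation. It was remarked in \cite{SS23} that this method has no obvious extension to truncations. Here the wave equation takes over the role of the heat equation, and to our knowledge it has not been applied to \eqref{duality} before.
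\end{remark}

The paper is organised as follows. Section \ref{sec:haar} shows that the Haar average solves the wave equation and proves the uniqueness statement. Section \ref{sec:dual} verifies the equation for the dual integral and deduces both theorems.

\section{Haar averages and the wave equation}\label{sec:haar}

In this section we characterise the left-hand side of \eqref{PQ} as a function of $P$ and $Q$. We first fix some conventions. Vectors are rows, and scalars multiply them from the left. We regard $\F^N$ as the Euclidean space $\mathbb{R}^{\beta N}$ with inner product $\langle u,u'\rangle=\mathrm{Re}(u{u'}^{\dagger})$. Gradients, Laplacians and polynomials always refer to real coordinates. A \textit{row operation} is a permutation of rows, or the addition of a left multiple of one row to another.

We use $\Det$ only for positive semidefinite matrices. It is a polynomial in the entries, and $\Det(gHg^{\dagger})=\Det H$ whenever $g$ is the matrix of a row operation. For positive definite $H$ we have the Schur complement formula and Jacobi's formula,
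\begin{equation}
\Det\begin{pmatrix} c&\xi\\ \xi^{\dagger}&H\end{pmatrix}=(c-\xi H^{-1}\xi^{\dagger})\Det H,\qquad
\frac{d}{dt}\log\Det H=\mathrm{Re}\Tr\Big(H^{-1}\frac{dH}{dt}\Big). \label{rules}
\end{equation}
When $\beta=4$ these facts reduce to the complex case, because $\Det H$ is a Pfaffian whose square is the determinant of the complex form of $H$; see \cite{As96}. For a square matrix $Z$, the number $\Det(ZZ^{\dagger})$ equals $(\det Z)^2$, $|\det Z|^2$ or $\det Z$ according as $\beta=1$, $2$ or $4$. So for $x\in\F$ the three lines of \eqref{Rdef} become
\begin{equation}
R^{(\beta)}_{2k}(x)=\E\left[\Det\big((xI_M-A)(xI_M-A)^{\dagger}\big)^k\right]. \label{Runif}
\end{equation}

With $p,q\in\F^N$ the first rows of $P$ and $Q$, define the wave operator
\begin{equation}
\Box=\nabla_p^2-\nabla_q^2 .
\end{equation}
Call a real polynomial $F(P,Q)$ \textit{admissible} if
\begin{enumerate}
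\item[(a)] $F(P,QW)=F(P,Q)$ for every $W\in G_N$;
\item[(b)] $F$ is unchanged by row operations on the $N\times 2N$ matrix $(P\ \ Q)$;
\item[(c)] $\Box F=0$.
\end{enumerate}
The admissible polynomials form a vector space.

\begin{lemma}\label{lem:haar}
The left-hand side of \eqref{PQ} is admissible.
\end{lemma}

\begin{proof}
Property (a) is the invariance of Haar measure. A row operation on $(P\ \ Q)$ performs the same operation on $P+QU$, which gives (b). For (c), fix $U$ and all rows of $P$ and $Q$ but the first. The quantity being averaged then has the form $\psi(p+qU)$ for a polynomial $\psi$ on $\F^N$. Since $q\mapsto qU$ is an isometry, its Laplacians in $p$ and in $q$ both equal $(\nabla^2\psi)(p+qU)$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $F$ is admissible and $F(P,0)=0$ for all $P$, then $F=0$.
\end{lemma}

\begin{proof}
Suppose not. Among the pairs with $F(P,Q)\neq0$, choose one for which $Q$ has the fewest non-zero rows. Then $Q\ne0$, and by (b) we may assume that its first row is non-zero. Freeze rows $2,\dots,N$ of $P$ and $Q$, so that $F$ becomes a non-zero polynomial $f$ in $p$ and $q$. The frozen rows of $Q$ span a proper $\F$-subspace $L$ of $\F^N$. Write $q=y+z$ with $y\in L$ and $z\in L^{\perp}$, and let $f_m(p,y,z)$ be the non-zero homogeneous component of $f$ of lowest degree $m$ in $z$. As a function of $z$, it has three properties.

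\textit{It vanishes at $z=0$.} If $z=0$, row operations turn $q$ into $0$ without altering the frozen rows. By (b) and minimality, $f=0$ there. Hence $m\ge1$.

\textit{It is radial.} The elements of $G_N$ that fix $L$ pointwise preserve the frozen rows of $Q$, and they act transitively on each sphere $|z|=r$ of $L^{\perp}$. By (a), $f$ depends on $z$ only through $|z|$, and so does $f_m$.

\textit{It is harmonic.} In $\Box=(\nabla_p^2-\nabla_y^2)-\nabla_z^2$, the first term preserves the degree in $z$ and the second lowers it by two. The part of $\Box f=0$ of degree less than $m$ therefore reads $\nabla_z^2f_m=0$.

By the mean value property, a radial harmonic function on $L^\perp$ equals its value at the origin. Thus $f_m=0$, a contradiction.
\end{proof}

\section{The dual integral: Proofs of Theorems \ref{th:duality} and \ref{th:PQ}}\label{sec:dual}

It remains to apply $\Box$ to the right-hand side of \eqref{PQ}. Let $P_0$ and $Q_0$ be the matrices formed by rows $2,\dots,N$ of $P$ and $Q$, and set
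\begin{gather*}
D_t=\Det\big(tPP^{\dagger}+(1-t)QQ^{\dagger}\big),\qquad H_t=tP_0P_0^{\dagger}+(1-t)Q_0Q_0^{\dagger},\\
w(t)=\Det H_t,\qquad v(t)=t(1-t)w(t),
\end{gather*}
with $w=1$ if $N=1$. The polynomial $v$ does not involve $p$ or $q$, and it vanishes at $t=0$ and $t=1$. The product rule for $\Box$ is
\begin{equation}
\Box(fg)=f\,\Box g+g\,\Box f+2[f,g],\qquad [f,g]=\langle\nabla_pf,\nabla_pg\rangle-\langle\nabla_qf,\nabla_qg\rangle . \label{product}
\end{equation}
So two identities will suffice, however large $k$ may be.

\begin{lemma}\label{lem:two}
For distinct $s,t\in(0,1)$,
\begin{equation}
\Box D_t=-2\beta\,v'(t),\qquad [D_t,D_s]=-4\,\frac{v(t)D_s-v(s)D_t}{t-s}. \label{two}
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that $(P_0\ \ Q_0)$ has independent rows, so that $H_t$ is positive definite for $0<t<1$. By \eqref{rules}, $D_t=w(t)h_t$, where $h_t$ is the quadratic form in $(p,q)$ given by
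\begin{equation}
h_t=t|p|^2+(1-t)|q|^2-\xi_tH_t^{-1}\xi_t^{\dagger},\qquad \xi_t=t\,pP_0^{\dagger}+(1-t)\,qQ_0^{\dagger}. \label{h}
\end{equation}

For Hermitian $C$, the Laplacian of $p\mapsto pCp^{\dagger}$ is $2\beta\Tr C$. The terms of \eqref{h} that are bilinear in $p$ and $q$ are annihilated by $\Box$. Hence
\begin{equation*}
\frac{1}{2\beta}\,\Box h_t=N(2t-1)-\mathrm{Re}\Tr\Big(H_t^{-1}\big(t^2P_0P_0^{\dagger}-(1-t)^2Q_0Q_0^{\dagger}\big)\Big).
\end{equation*}
The matrix in the inner brackets is $(2t-1)H_t+t(1-t)\frac{d}{dt}H_t$. Since $H_t$ has size $N-1$, Jacobi's formula gives
\begin{equation*}
\frac{1}{2\beta}\,\Box h_t=2t-1-t(1-t)\frac{w'(t)}{w(t)}=-\frac{v'(t)}{w(t)},
\end{equation*}
which is the first identity.

For the second, put $p_t=p-\xi_tH_t^{-1}P_0$ and $q_t=q-\xi_tH_t^{-1}Q_0$. Directly from \eqref{h},
\begin{gather}
\nabla_ph_t=2t\,p_t,\qquad \nabla_qh_t=2(1-t)\,q_t, \label{grad}\\
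t\langle p_t,p\rangle+(1-t)\langle q_t,q\rangle=h_t,\qquad t\,p_tP_0^{\dagger}+(1-t)\,q_tQ_0^{\dagger}=0. \label{orth}
\end{gather}
Now $(p_s,q_s)$ differs from $(p,q)$ by a combination of the rows of $(P_0\ \ Q_0)$. The second equation in \eqref{orth} therefore allows us to replace $(p,q)$ by $(p_s,q_s)$ in the first. Writing $a=\langle p_t,p_s\rangle$ and $b=\langle q_t,q_s\rangle$, and also exchanging $s$ and $t$, we get
\begin{equation*}
h_t=ta+(1-t)b,\qquad h_s=sa+(1-s)b .
\end{equation*}
Together with \eqref{grad}, this yields
\begin{equation*}
[h_t,h_s]=4\big(ts\,a-(1-t)(1-s)\,b\big)=-4\,\frac{t(1-t)h_s-s(1-s)h_t}{t-s}.
\end{equation*}
Multiplying by $w(t)w(s)$ gives the second identity.
\end{proof}

\begin{proposition}\label{prop:dual}
The right-hand side of \eqref{PQ} is admissible.
\end{proposition}

\begin{proof}
Each $D_t$ is a polynomial satisfying (a) and (b), so the same is true of the integral. For distinct $t_1,\dots,t_k\in(0,1)$, equations \eqref{product} and \eqref{two} give
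\begin{align*}
\Box\prod_{i=1}^kD_{t_i}
&=-2\beta\sum_{i}v'(t_i)\prod_{l\ne i}D_{t_l}-8\sum_{i<j}\frac{v(t_i)D_{t_j}-v(t_j)D_{t_i}}{t_i-t_j}\prod_{l\ne i,j}D_{t_l}\\
&=-2\beta\sum_{i}\bigg(v'(t_i)+\frac{4}{\beta}\sum_{j\ne i}\frac{v(t_i)}{t_i-t_j}\bigg)\prod_{l\ne i}D_{t_l}.
\end{align*}
Because $\beta'=4/\beta$, multiplication by $|\Delta(\vec t\,)|^{\beta'}$ turns each summand into a derivative:
\begin{equation}
|\Delta(\vec t\,)|^{\beta'}\,\Box\prod_{i=1}^kD_{t_i}=-2\beta\sum_{i=1}^k\frac{\partial}{\partial t_i}\bigg(v(t_i)\,|\Delta(\vec t\,)|^{\beta'}\prod_{l\ne i}D_{t_l}\bigg). \label{div}
\end{equation}
The function in the $i$-th bracket is Lipschitz on $[0,1]^k$, since $\beta'\ge1$, and it vanishes at $t_i=0$ and $t_i=1$. Every term on the right of \eqref{div} thus integrates to zero over the cube, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:PQ}]
The two sides of \eqref{PQ} are admissible, by Lemma \ref{lem:haar} and Proposition \ref{prop:dual}. At $Q=0$ we have $D_t=t^N\Det(PP^{\dagger})$, so by \eqref{Sdef} both sides equal $\Det(PP^{\dagger})^k$. Lemma \ref{lem:unique}, applied to their difference, shows that they coincide.
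\end{proof}

\begin{proof}[Proof of Theorem \ref{th:duality}]
Let $x\in\F$, and take $P=\diag(xI_M,I_{N-M})$ and $Q=\diag(-I_M,0)$. In the notation of \eqref{block},
\begin{equation*}
P+QU=\begin{pmatrix}xI_M-A&-B\\0&I_{N-M}\end{pmatrix},\qquad D_t=t^{N-M}\left(1+(|x|^2-1)t\right)^M .
\end{equation*}
Row operations remove the block $-B$, so by \eqref{Runif} the left-hand side of \eqref{PQ} is $R^{(\beta)}_{2k}(x)$. This proves \eqref{duality} for $x\in\F$. If $\beta=1$ then $|x|^2=x^2$ for real $x$. Both sides of the asserted formula are polynomials in $x$, so it extends to all complex $x$.
\end{proof}

\begin{remark}
Choosing $Q=\diag(-V,0)$ instead, with $V$ any $M\times M$ matrix over $\F$, replaces $A$ by $VA$ and gives $D_t=t^{N-M}\Det\big(t|x|^2I_M+(1-t)VV^{\dagger}\big)$. This recovers the deformed duality of \cite[Theorem 2.8]{SS21}. The argument also accounts for the exchange of the orthogonal and symplectic exponents. In \eqref{two} the Laplacian counts real dimensions and carries a factor $\beta$, whereas the gradient term is the same for all three choices of $\F$. The two combine into a derivative when $\beta\beta'=4$.
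\end{remark}

\end{document}
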